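\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\meas}{meas}

\title{Chemical Trees with a Prescribed Number of Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hosoya index of a graph is its number of matchings. It was introduced for the carbon skeletons of alkanes, which are the trees of maximum degree at most four. We prove that almost every positive integer $n$ is the Hosoya index of such a tree, and in fact of at least $n^{1/2}$ of them. The proof applies the circle method to continued fractions with half-integer partial quotients, which arise from branches of length two. Earlier work on Zaremba's conjecture gives positive density when the maximum degree is allowed to be five or more.
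\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hosoya index $Z(G)$, introduced by Hosoya \cite{Hos71} in his study of saturated hydrocarbons, is the number of matchings of a graph $G$, including the empty matching. The carbon skeleton of an alkane is a \emph{chemical tree}, that is, a tree of maximum degree at most four. The \emph{inverse problem} for an index asks which values it takes on a given class of graphs; see \cite{LLW}. For the Wiener index, Wagner, Wang and Yu \cite{WWY} showed that chemical trees attain all large integers. For the Hosoya index the problem is trivial without a degree bound, since the star on $n$ vertices has $n$ matchings. With a degree bound, a tree with $n$ matchings has only $O(\log n)$ vertices, and the problem becomes arithmetic.

The reason is that the Hosoya index of a caterpillar is the denominator of a continued fraction \cite{Hos07}. Partial quotients at most $A$ give caterpillars of maximum degree at most $A+1$, so the inverse problem for caterpillars is Zaremba's problem. Bourgain and Kontorovich \cite{BK} proved that almost every integer is a denominator for $A=50$. For $A=5$, Frolenkov and Kan \cite{FK} obtained positive density and Huang \cite{Huang} obtained density one. Kan \cite{Kan16} obtained positive density for $A=4$. Recently, Shkredov \cite{Shk} and Zhang \cite{Zhang} proved Zaremba's conjecture for a large absolute constant $A$.

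Chemical trees correspond to $A=3$, which these results do not reach. The continued fractions with partial quotients $1,2,3$ form a set of Hausdorff dimension $0.7056\ldots$ \cite{Jen}, while the lowest published threshold that we know for the method of Bourgain and Kontorovich is $0.7748\ldots$ \cite{Kan22}. To our knowledge, it has been open whether the Hosoya indices of chemical trees have positive density.

Here, we go beyond caterpillars by allowing branches of length two. These act as partial quotients $\frac32$ and $\frac52$, and they cause two difficulties:
\begin{enumerate}
\item (\emph{Common factors}) Their matrices have determinant $-4$, so a long product tends to be divisible by a large power of $2$.
\item (\emph{Overlaps}) The intervals belonging to different partial quotients intersect, so the Euclidean algorithm no longer recovers the expansion.
\end{enumerate}
We remove both by restricting to \emph{admissible words}, which are recognized by an automaton with ten states. Enough words remain for the circle method to apply.

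Our main result is the following. It is stated more precisely in Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Main Result:} The Hosoya indices of chemical trees form a set of density one.
\medskip

The strategy of cutting a word in two and estimating the resulting bilinear sum is due to Bourgain and Kontorovich \cite{BK}. The idea of doing so at all scales, with no spectral input, is due to Frolenkov and Kan \cite{FK}. Continued fractions were applied to inverse problems for spanning trees by Chan, Kontorovich and Pak \cite{CKP}, and for independent sets by Chan, Heilman and Panova \cite{CHP}. Our proof does not quote any of these results. Its numerical input can be checked with a pocket calculator.

The paper is organized as follows. In Section \ref{sec:background}, we recall the recursion for matchings and a large sieve inequality. In Section \ref{sec:construction}, we construct our trees and define admissible words. Section \ref{sec:main} contains the main theorem and the mean square estimate behind it. We count admissible words in Section \ref{sec:counting} and study their distribution in Section \ref{sec:distribution}. The mean square estimate is proved in Section \ref{sec:meansquare}, and the main theorem is deduced in Section \ref{sec:proof}.

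\section{Background}\label{sec:background}

\subsection{Matchings of Rooted Trees}

To a tree $T$ with root $r$, we associate the column vector
\[
v(T)=\big(Z(T),\,Z(T-r)\big).
\]
Suppose we join the roots of two disjoint rooted trees $T$ and $T'$ by an edge. Sorting matchings by whether they use this edge shows that the resulting tree has Hosoya index
\begin{equation}\label{eq:glue}
Z(T)Z(T')+Z(T-r)Z(T'-r')=v(T)\cdot v(T').
\end{equation}

\begin{ex}
Add to $T$ a new root which is adjacent to $r$ and to $a-1$ new leaves. This replaces $v(T)=(v_1,v_2)$ by $(av_1+v_2,v_1)$. Hence the caterpillar with $a_j-1$ leaves at the $j$-th vertex of its spine has Hosoya index equal to the denominator of $[0;a_1,\dots,a_m]$.
\end{ex}

\subsection{A Large Sieve Inequality}

We will use the following notation.
\begin{itemize}
\item For $v\in\R^2$, we write $|v|$ for the maximum norm. We write $\|\cdot\|$ for the distance to $\Z$ or to $\Z^2$, and $u\times v=u_1v_2-u_2v_1$.
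\item The \emph{content} of a nonzero $v\in\Z^2$ is $\gcd(v_1,v_2)$. Dividing by it gives the \emph{primitive part} of $v$.
\item We set $e(x)=e^{2\pi\sqrt{-1}x}$, and $\widehat F(\theta)=\sum_nF(n)e(n\theta)$ for a finitely supported $F$ on $\Z$.
\item Constants implied by $\ll$, $\asymp$ and $O$ are absolute unless we say otherwise.
\end{itemize}

The next lemma is standard.

\begin{lemma}\label{lem:sieve}
Let $Y\ge1$, let $V\subseteq\Z^2$ be a set of vectors of norm $O(Y)$, and let $P$ be a finite family of vectors in $\Z^2$, possibly with repetitions. For every measurable $\Theta\subseteq\R/\Z$,
\[
\int_\Theta\Big|\sum_{v\in V}\sum_{x\in P}e(\theta\,x\cdot v)\Big|^2d\theta
\ll Y^2|V|\,\sup_{\theta\in\Theta}\sum_{x,x'\in P}\meas\{\theta'\in\Theta:\|\theta x-\theta'x'\|\le1/Y\}.
\]
\end{lemma}

\begin{proof}
Choose a Schwartz function $\psi\ge0$ on $\R^2$ with $\psi(v/Y)\ge1$ on $V$ and with Fourier transform supported in $[-1,1]^2$. By Poisson summation, $\sum_{v\in\Z^2}\psi(v/Y)e(\xi\cdot v)$ is $O(Y^2)$ and vanishes unless $\|\xi\|\le1/Y$. For $f\in L^2(\Theta)$, the Cauchy--Schwarz inequality therefore gives
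\[
\Big|\sum_{v\in V}\int_\Theta f(\theta)\sum_{x}e(\theta\,x\cdot v)\,d\theta\Big|^2
\ll Y^2|V|\iint|f(\theta)f(\theta')|\sum_{x,x'}\mathbf 1\big[\|\theta x-\theta'x'\|\le1/Y\big]\,d\theta\,d\theta'.
\]
The claim follows from $2|f(\theta)f(\theta')|\le|f(\theta)|^2+|f(\theta')|^2$ and duality.
\end{proof}

\section{Construction}\label{sec:construction}

\subsection{Trees for Words}

Our alphabet consists of the \emph{whole letters} $1,2,3$ and the \emph{half letters} $\frac32,\frac52$. Let $d(c)\in\{1,2\}$ be the denominator of a letter $c$, and put
\[
M_c=d(c)\begin{pmatrix}c&1\\1&0\end{pmatrix}.
\]
To \emph{apply} $c$ to a rooted tree, we add a new root adjacent to the old one, and attach to the new root the pendant paths listed below. Here $P_1$ is a leaf, and $P_2$ is a path on two vertices attached by one of its ends.
\[
\begin{array}{c|ccccc}
c&1&3/2&2&5/2&3\\\hline
\text{pendant paths}&\text{none}&P_2&P_1&P_1,P_2&P_1,P_1
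\end{array}
\]
Sorting matchings by the edge which covers the new root, if any, shows that applying $c$ multiplies $v(T)$ by $M_c$.

Start from a single edge, whose vector is $v_\circ=(2,1)$. Given a word $\omega=(c_1,\dots,c_m)$, let $T_\omega$ be the result of applying $c_1,\dots,c_m$ in this order. Then $T_\omega$ is a chemical tree whose root has degree at most three, and its vector is
\[
v(\omega)=M_\omega v_\circ,\qquad M_\omega=M_{c_m}\cdots M_{c_1}.
\]
Reversing a word transposes its matrix. We call the upper left entry of $M_\omega$ the \emph{size} of $\omega$ and denote it by $\sz\omega$. We also set $D(\omega)=|\det M_\omega|$, which is $4^h$ if $\omega$ has $h$ half letters. If $z$ is primitive, then the content of $M_\omega z$ divides $D(\omega)$.

The \emph{slope} of a vector is $t(v)=v_2/v_1$. The matrix $M_c$ multiplies $v_1$ by $d(c)(c+t)$ and acts on slopes by $t\mapsto1/(c+t)$. Each of these five maps sends
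\[
J=[0.26,\,0.8]
\]
into itself. Let $\cC$ be the cone of positive vectors with slope in $J$. The columns and rows of $M_\omega$ have slope at most $1$ when $\omega$ is nonempty, so $\sz\omega$ is the largest entry. Consequently,
\begin{equation}\label{eq:size}
\sz\omega\sz\eta\le\sz{\omega\eta}\le2\sz\omega\sz\eta,\qquad |M_\omega v|\asymp\sz\omega|v|\quad(v\in\cC).
\end{equation}
Since $c+t\ge1.26$, size grows exponentially with length.

\subsection{Admissible Words}

\begin{defn}\label{def:admissible}
A word is \emph{admissible} if every prefix $\eta$ which is followed by a half letter satisfies the following conditions.
\begin{enumerate}
\item The first coordinate of $v(\eta)$ is odd.
\item The word $\eta$ does not end in $(3)$, in $(3,1)$, or in $(\frac52,1)$.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex:running}
The word $\omega=(2,\frac32,3)$ is admissible. Its prefixes have vectors $(2,1)$, $(5,2)$, $(19,10)$ and $(67,19)$. The word $\omega'=(1,\frac52)$ is also admissible, with $v(\omega')=(19,6)$. By \eqref{eq:glue}, joining $T_\omega$ to $T_{\omega'}$ gives a chemical tree with $67\cdot19+19\cdot6=1387$ matchings.

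The word $(\frac32)$ violates Condition (1). Its vector is $(8,4)$, and the factor $4$ persists in every extension.
\end{ex}

We say that a word has type $B$ if it ends in $(\frac52)$, type $C$ if it ends in $(3)$, type $D$ if it ends in $(3,1)$ or $(\frac52,1)$, and type $A$ otherwise.

\begin{prop}\label{prop:injective}
The vectors of admissible words are primitive and pairwise distinct.
\end{prop}

\begin{proof}
Whole letters preserve content. A half letter can change the content only by a power of $2$, and it keeps an odd first coordinate odd. This proves primitivity.

A word which is empty or ends in $1$, $\frac32$ or $2$ has slope at least $1/2.8>0.357$. It follows that a word of type $A$ or $B$ has slope between $1/3.3>0.303$ and $1/1.357<0.737$. Now let $\omega=\eta c$ be admissible, so that $1/t(v(\omega))=c+t(v(\eta))$. This number lies in $\Z+[0.26,0.8]$ if $c$ is whole, and in $\Z+[0.803,1.237]$ otherwise. All of these intervals are disjoint, so $v(\omega)$ determines $c$ and then $v(\eta)$. Since $|v(\omega)|>|v_\circ|$, the claim follows by induction.
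\end{proof}

The \emph{state} of an admissible word consists of its type and its vector modulo $2$. For example, the empty word has state $A01$. There are ten states, listed in Table \ref{tab:growth}. The state of $\omega$ determines whether $\omega c$ is admissible and, if so, the state of $\omega c$. Every state can be reached from every other, because the letter $2$ leads to type $A$ and the letter $1$ permutes the three states of type $A$ cyclically.

Let $\cW_\sigma$ be the set of words which may follow the state $\sigma$, and let $\cW=\bigcup_\sigma\cW_\sigma$. Every consecutive subword of a word in $\cW$ is in $\cW$. By Proposition \ref{prop:injective}, the matrix $M_\omega$ has an odd entry for every $\omega\in\cW$. For $R\ge1$, let $\cS(R)$ be the set of admissible words of size at least $R$ whose proper prefixes all have size less than $R$. These words have size $\asymp R$.

\section{Statement of Main Theorem}\label{sec:main}

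\begin{thm}\label{thm:main}
For all but $o(N)$ of the positive integers $n\le N$, there are at least $n^{1/2}$ pairwise non-isomorphic trees of maximum degree at most four with exactly $n$ matchings.
\end{thm}

\begin{remark}
Theorem \ref{thm:main} solves the inverse problem up to a set of density zero. We do not prove that the exceptional set is finite. Since our trees are not caterpillars, the theorem also does not imply the density version of Zaremba's conjecture for $A=3$.
\end{remark}

The trees in the theorem are obtained by gluing two admissible words. Let $N$ be large, and put
\[
X=N^{0.236},\qquad \cU=\{v(\omega'):\omega'\in\cS(X)\}.
\]
A \emph{connector} is a matrix $\gamma=M_\eta$, where $\eta$ is a word in the letters $1$ and $2$. We write $\sz\gamma=\sz\eta$. Define
\[
r_\gamma(n)=\#\{(u,\omega):u\in\cU,\ \omega\text{ admissible},\ u\cdot\gamma v(\omega)=n\}.
\]
By \eqref{eq:glue}, each pair counted here gives a chemical tree with $n$ matchings, namely $T_{\omega'}$ joined to $T_{\omega\eta}$.

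Fix a smooth function $w:\R\to[0,1]$ which is supported in $[\frac12,3]$ and equals $1$ on $[1,2]$. For an integer $i\ge1$, set
\[
W(n)=w(n/N)\,\mathbf 1[2^i\nmid n],\qquad F_\gamma(n)=W(n)\,r_\gamma(n).
\]
Finally, let $\mathfrak M(H_0)$ be the set of points $a/q+\beta\in\R/\Z$ with $q(1+N|\beta|)<H_0$. Note that $\mathfrak M(1)$ is empty.

\begin{thm}\label{thm:meansquare}
There is a constant $s\in[1.53,2]$ with the following property. For every $i$ there is a constant $C_i$ such that, for every connector $\gamma$ and every $H_0\ge1$,
\[
\limsup_{N\to\infty}\ \frac{N}{(N/\sz\gamma)^{2s}}\int_{\theta\notin\mathfrak M(H_0)}|\widehat F_\gamma(\theta)|^2\,d\theta\le C_iH_0^{-0.004}.
\]
\end{thm}

It is important that $C_i$ does not depend on $\gamma$. This will allow us to choose the connectors after $H_0$, and to use them to control both the size of $n$ and its residue class.

\section{Counting Admissible Words}\label{sec:counting}

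Let $\ell(v)=2v_1+v_2$. For $v\in\cC$, write $1/(2+t(v))=0.4+y$, so that $|y|\le0.043$. The \emph{weight}
\[
p_c=\big(\ell(M_cv)/\ell(v)\big)^{-1.53}=\Big(d(c)\big(2+(2c-3)(0.4+y)\big)\Big)^{-1.53}
\]
is a convex function of $y$. Table \ref{tab:weights} gives lower bounds valid for $|y|\le0.043$, which come from the tangent lines at $y=0$, and upper bounds at the two endpoints.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
c&p_c&\text{lower bound}&\text{at }y=-0.043&\text{at }y=0.043\\\hline
1&(1.6-y)^{-1.53}&0.487+0.466y&\le0.468&\le0.508\\
2&(2.4+y)^{-1.53}&0.261-0.167y&\le0.270&\le0.255\\
3&(3.2+3y)^{-1.53}&0.168-0.242y&\le0.180&\le0.159\\
3/2&4^{-1.53}&0.119&\le0.120&\le0.120\\
5/2&(5.6+4y)^{-1.53}&0.071-0.078y&\le0.076&\le0.069
\end{array}
\]
\caption{The weights of the five letters.}\label{tab:weights}
\end{table}

\begin{prop}\label{prop:count}
There is a constant $s\in[1.53,2]$ such that, for all $R\ge1$,
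\[
\#\{\omega\in\cW:\sz\omega\le R\}\asymp|\cS(R)|\asymp R^s.
\]
\end{prop}

\begin{proof}
Let $\cN_\sigma(R)$ count the words of size at most $R$ in $\cW_\sigma$. Deleting a bounded number of final letters either halves the size or empties the word, so $\cN_\sigma(2R)\ll\cN_\sigma(R)$. Since every state can be reached from every other, all the functions $\cN_\sigma$ are comparable to $\cN=\cN_{A01}$.

The words in $\cS(R)$ are the leaves of a finite tree whose internal nodes are the admissible words of size less than $R$. Each internal node has at least three children, so $|\cS(R)|\asymp\cN(R)$. Cutting words at their prefixes in $\cS(R)$ and using \eqref{eq:size}, we obtain $\cN(RR')\asymp\cN(R)\cN(R')$. By Fekete's lemma, $\cN(R)\asymp R^s$ for some $s$. Proposition \ref{prop:injective} gives $s\le2$.

\begin{table}[ht]
\[
\begin{array}{c|c|ccc|c|r}
\sigma&a(\sigma)&c=1&c=2&c=3&\text{half letters}&\text{lower bound}\\\hline
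A10&100&A11&A01&C11&\text{yes}&101.318+4.624y\\
A11&97&A01&A11&C01&\text{yes}&98.496-1.855y\\
A01&86&A10&A10&C10&\text{no}&87.064+12.234y\\
B10&91&D11&A01&C11&\text{yes}&92.552-3.764y\\
C10&73&D11&A01&C11&\text{no}&74.191+3.334y\\
C11&79&D01&A11&C01&\text{no}&80.135+5.243y\\
C01&77&D10&A10&C10&\text{no}&78.298+3.846y\\
D10&82&A11&A01&C11&\text{no}&82.957+11.722y\\
D11&79&A01&A11&C01&\text{no}&80.135+5.243y\\
D01&86&A10&A10&C10&\text{no}&87.064+12.234y
\end{array}
\]
\caption{The automaton. When allowed, $\frac32$ leads to $A10$ and $\frac52$ leads to $B10$. The last column is a lower bound for $\sum_cp_c\,a(\sigma c)$.}\label{tab:growth}
\end{table}

For the lower bound on $s$, assign to each state $\sigma$ the number $a(\sigma)$ in Table \ref{tab:growth}, and write $\sigma c$ for the state reached by the letter $c$. The last column of the table is computed from the linear bounds in Table \ref{tab:weights}. In every row it exceeds $a(\sigma)$ for $|y|\le0.043$. Put $\Phi(\omega)=a(\sigma)\,\ell(v(\omega))^{-1.53}$, where $\sigma$ is the state of $\omega$. We have shown that $\sum_c\Phi(\omega c)\ge\Phi(\omega)$, where the sum is over admissible extensions. Thus $\sum_{\omega\in\cS(R)}\Phi(\omega)\ge\Phi(\emptyset)$, and so $|\cS(R)|\gg R^{1.53}$.
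\end{proof}

For the rest of the paper, $s$ is this constant and $\delta=s/2$. Since $0.765\le\delta\le1$, we have
\begin{equation}\label{eq:delta}
\delta^2-6\delta+4<-0.0047.
\end{equation}

\section{Distribution of Admissible Words}\label{sec:distribution}

In this section, we show that few words satisfy a prescribed congruence or have a prescribed slope. We use the following observation twice. Suppose a nonnegative function on a rooted tree is, at each node, at least the sum of its values at the children. Then its sum over any antichain is at most its value at the root.

\subsection{Powers of Two}

\begin{lemma}\label{lem:two}
Let $z\in\Z^2$ be primitive, let $b$ be a power of $2$, and let $R>0$. The number of $\omega\in\cW$ with $\sz\omega\le R$ and $b\mid M_\omega z$ is $O(R^sb^{-1/2})$. The same holds with $M_\omega^{T}$ in place of $M_\omega$.
\end{lemma}

\begin{proof}
We treat both statements together by letting $\omega$ range either over $\cW$ or over the reversals of its words. We may assume $b=4^m$ with $m\ge1$.

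As the letters of $\omega$ are applied to $z$, each half letter multiplies the content by at most $4$. We call it a \emph{hit} if the factor is exactly $4$. We claim that if $4^m\mid M_\omega z$, then the first $m$ half letters are hits. There are at least $m$ half letters; let $\eta$ be the prefix ending with the $m$-th. The matrix $M_\eta$ has an odd entry and determinant $\pm4^m$, so the lattice $\{x\in\Z^2:4^m\mid M_\eta x\}$ has index $4^m$. It is contained in $\{x:4^m\mid M_\omega x\}$, which has index at least $4^m$ because $M_\omega$ has an odd entry. The two lattices are therefore equal, and the claim follows.

Define the \emph{class} of a primitive vector $x$ to be $x_1/x_2$ modulo $4$ if $x_2$ is odd, $\infty$ if $x_2\equiv0\pmod4$, and $\infty'$ if $x_2\equiv2\pmod4$. The whole letters act on classes as in Table \ref{tab:two}. A half letter $c$ sends $x$ to $(2cx_1+2x_2,2x_1)$, so it is a hit exactly when $x$ has class $2$. In that case, the primitive parts of $M_{3/2}x$ and $M_{5/2}x$ have classes $r'$ and $r'+1$ for some $r'\in\Z/4\Z$.

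\begin{table}[ht]
\[
\begin{array}{c|c|ccc|c|c}
r&g(r)&c=1&c=2&c=3&y=-0.043&y=0.043\\\hline
0&73&\infty&\infty&\infty&72.62&72.94\\
1&82&2&3&0&80.19&81.54\\
2&100&\infty'&\infty'&\infty'&99.66&98.89\\
3&75&0&1&2&74.31&73.90\\
\infty&79.1&1&2&3&78.88&79.09\\
\infty'&70&3&0&1&69.57&69.76
\end{array}
\]
\caption{The action on classes. The last two columns are upper bounds for the left side of \eqref{eq:super}.}\label{tab:two}
\end{table}

The function $g$ in Table \ref{tab:two} satisfies
\begin{equation}\label{eq:super}
\sum_{c=1}^3p_c\,g(M_cr)+2\cdot\mathbf 1[r=2]\max_{r'\in\Z/4\Z}\big(p_{3/2}\,g(r')+p_{5/2}\,g(r'+1)\big)\le g(r).
\end{equation}
Indeed, the left side is convex in $y$, and the table records its bounds at the endpoints. At both endpoints the largest bound comes from $r'=2$.

Consider the tree of all words $\eta$ whose half letters are all hits. Assign to $\eta$ the value $g(r)D(\eta)^{1/2}\ell(M_\eta v_\circ)^{-1.53}$, where $r$ is the class of the primitive part of $M_\eta z$. By \eqref{eq:super}, the observation above applies. Hence
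\[
\sum_\eta\sz\eta^{-1.53}\ll2^{-m},
\]
where the sum is over the words of this tree that end with their $m$-th half letter. By Proposition \ref{prop:count}, each such $\eta$ is a prefix of $O((R/\sz\eta)^s)=O(R^s\sz\eta^{-1.53})$ of the words being counted.
\end{proof}

\subsection{Slopes}

For a word $\eta$, let $J_\eta=\{t(M_\eta^Tv):v\in\cC\}$. This is an interval of length $\asymp D(\eta)/\sz\eta^2$, and $J_\omega\subseteq J_\eta$ whenever $\eta$ is a prefix of $\omega$. These intervals can overlap, and the next lemma limits how much.

\begin{lemma}\label{lem:overlap}
Let $t\in J$. Then $\sum_\eta\sz\eta^{-0.53}\ll1$, where the sum is over any prefix-free set of words with $t\in J_\eta$.
\end{lemma}

\begin{proof}
Given $\eta=(c_1,\dots,c_m)$ with $t\in J_\eta$, put $t_0=t$ and $t_j=1/t_{j-1}-c_j$. Then every $t_j$ lies in $J$, and $\sz\eta\asymp\prod_jd(c_j)/t_{j-1}$. Let $h(t)=t^{0.53}$ on $[0.26,0.3]\cup[0.76,0.8]$, and let $h(t)=1$ on the rest of $J$. It suffices to show that, for all $t\in J$,
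\[
\sum_{c:\ 1/t-c\,\in J}\big(t/d(c)\big)^{0.53}\,h(1/t-c)\le h(t).
\]
This is clear if there is at most one term. Otherwise there are exactly two, coming from a whole letter and a half letter which differ by $\frac12$. One of the two numbers $1/t-c$ then lies in $[0.26,0.3]$ and the other in $[0.76,0.8]$. Moreover, $1.76\le1/t\le3.3$, so $h(t)=1$. The sum is at most
\[
1.76^{-0.53}\max\big(0.8^{0.53}+0.15^{0.53},\ 0.3^{0.53}+0.4^{0.53}\big)<0.94.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:joint}
Let $z$ be primitive, let $b$ be a power of $2$, let $K\ge1$, and let $I$ be an interval of length $O(1/K)$. The number of $\omega\in\cW$ such that
\[
\sqrt{Kb}\le\sz\omega\le R,\qquad J_\omega\cap I\ne\emptyset,\qquad b\mid M_\omega z
\]
is $O(R^s(Kb)^{-1/2})$.
\end{lemma}

\begin{proof}
Write $b(\eta)=\min(D(\eta),b)$, and let $\eta$ be the shortest prefix of $\omega$ with $\sz\eta^2\ge Kb(\eta)$. The words $\eta$ obtained in this way form a prefix-free set. By minimality, $J_\eta$ has length $\gg1/K$. Since $J_\eta$ meets $I$, it contains one of $O(1)$ points which depend only on $I$ and $K$. Thus $\sum_\eta\sz\eta^{-0.53}\ll1$ by Lemma \ref{lem:overlap}.

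Write $\omega=\eta\omega'$, and let $z'$ be the primitive part of $M_\eta z$. Then $b/b(\eta)$ divides $M_{\omega'}z'$. By Lemma \ref{lem:two}, the number of choices for $\omega'$ is
\[
\ll\big(R/\sz\eta\big)^s\big(b(\eta)/b\big)^{1/2}\le R^s\sz\eta^{-0.53}(Kb)^{-1/2}.
\]
Summing over $\eta$ completes the proof.
\end{proof}

\subsection{General Moduli}

In this subsection, $q=2^kq_1$ with $q_1$ odd, and we assume $q\ll X^2$. The implied constants may depend on the constant in this assumption.

\begin{lemma}\label{lem:modulus}
If $z$ is primitive, then $\#\{u\in\cU:q\mid u\cdot z\}\ll X^s\,2^{-k/2}q_1^{-\delta}$.
\end{lemma}

\begin{proof}
Let $u=v(\omega)$. For a factorization $\omega=\eta\eta'$, let $b$ be the largest divisor of $2^k$ which divides $M_{\eta'}^Tz$. Choose the longest $\eta$ with $\sz\eta^2b\le q$; the empty word satisfies this inequality.

Suppose $\eta'$ is given, and let $z'$ be the primitive part of $M_{\eta'}^Tz$. Since $u\cdot z=v(\eta)\cdot M_{\eta'}^Tz$, the vector $v(\eta)$ lies in the lattice $\{x:x\cdot z'\equiv0\bmod q/b\}$, which has index $q/b$. It also has norm $O(\sqrt{q/b})$. The lattice points of this norm are either $O(1)$ in number or collinear. As $v(\eta)$ is primitive, there are $O(1)$ choices for it in both cases.

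If $\eta'$ is nonempty, then the maximality of $\eta$ gives $\sz\eta^2b\gg q$, because lengthening $\eta$ does not increase $b$. Hence $\sz{\eta'}\ll X\sqrt{b/q}$. By Lemma \ref{lem:two}, the number of vectors $u$ is
\[
\ll1+\sum_{b\mid2^k}(X^2b/q)^{\delta}\,b^{-1/2}\ll X^s\,2^{-k/2}q_1^{-\delta}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:pins}
Let $\gamma$ be a connector, let $z$ be primitive, let $K\ge1$, and let $I$ be an interval of length $O(1/K)$. Consider the pairs $(\omega,u)\in\cW\times\cU$ with $\sqrt{2^kK}\le\sz\omega\le R$. The number of them for which $x=M_\omega^T\gamma^Tu$ satisfies $q\mid x\cdot z$ and $t(x)\in I$ is
\[
\ll(k+1)(RX)^s(2^kK)^{-1/2}q_1^{-\delta},
\]
uniformly in $\gamma$.
\end{prop}

\begin{proof}
We have $t(x)\in J_\omega$ and $x\cdot z=u\cdot\gamma M_\omega z$. Let $b$ be the largest divisor of $2^k$ which divides $M_\omega z$. For each of the $k+1$ values of $b$, Lemma \ref{lem:joint} leaves $O(R^s(Kb)^{-1/2})$ choices for $\omega$. Since $\det\gamma=\pm1$, the vector $u$ is orthogonal modulo $q/b$ to the primitive part of $\gamma M_\omega z$. Lemma \ref{lem:modulus} leaves $O(X^s(2^k/b)^{-1/2}q_1^{-\delta})$ choices for $u$.
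\end{proof}

\section{Proof of the Mean Square Estimate}\label{sec:meansquare}

In this section we prove Theorem \ref{thm:meansquare}. Implied constants may depend on $i$ but not on $\gamma$, and $N$ is large in terms of both. We set
\[
\eps=10^{-4},\qquad\Omega=(N/\sz\gamma)^s.
\]

\subsection{Division of the Circle}

Fix $C_0$ such that $|u\times u'|\le C_0X^2$ for all $u,u'\in\cU$. We call $\theta$ \emph{major} if $\|q\theta\|\le X^2N^{\eps-1}$ for some $1\le q\le2^iC_0X^2$, and \emph{minor} otherwise. For a major $\theta$, take the least such $q$ and write $\theta=a/q+\beta$ with $|\beta|=\|q\theta\|/q$. Then $\gcd(a,q)=1$. The \emph{height} of $\theta$ is $q(1+N|\beta|)$, which is $O(N^{0.4721})$.

In each range of $\theta$, we will write
\begin{equation}\label{eq:shape}
F_\gamma(n)=W(n)\cdot\#\{(v,x)\in V\times P:x\cdot v=n\},\qquad |V||P|\ll\Omega,
\end{equation}
or express $F_\gamma$ as a sum of at most ten functions of this form. Let $F$ be one such function, and put $S(\theta)=\sum_{v,x}e(\theta\,x\cdot v)$. By Fourier inversion for $W$, the function $\widehat F$ is an integral of the translates $S(\theta+j/2^i+\tau/N)$, with $0\le j<2^i$ and $\tau\in\R$, against a rapidly decreasing function of $\tau$. Minkowski's inequality gives, for any measurable $\mathfrak A$ and any $B\ge1$,
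\begin{equation}\label{eq:shift}
\int_{\mathfrak A}|\widehat F|^2\ll\sup_{j,\ |\tau|\le B}\ \int_{\mathfrak A+j/2^i+\tau/N}|S|^2\ +\ B^{-4/\eps}\,\Omega^2\meas(\mathfrak A).
\end{equation}

\subsection{Minor Arcs}

The determinant argument in the next lemma follows \cite{BK,FK}.

\begin{lemma}\label{lem:minor}
The integral of $|\widehat F_\gamma|^2$ over the minor $\theta$ is $o(\Omega^2/N)$.
\end{lemma}

\begin{proof}
Let $Y=N/X$ and $P=\cU$. Let $V$ consist of the vectors $\gamma v(\omega)$, with $\omega$ admissible, whose norm is at most a suitable constant times $Y$. Then \eqref{eq:shape} holds. We use \eqref{eq:shift} with $B=N^{\eps/2}$, for which the last term is $O(\Omega^2/N^2)$.

Let $\theta$ lie in one of the translates of the minor set, and suppose $\|\theta u-\theta'u'\|\le1/Y$. Taking the determinant with $u'$ gives $\|(u\times u')\theta\|\ll X^2/N$. If $u\times u'\ne0$, then $q=2^i|u\times u'|$ shows that the untranslated point is major, a contradiction. Since $u$ and $u'$ are primitive and positive, it follows that $u=u'$.

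Some integer vector of norm $O(X)$ has inner product $1$ with $u$, so $\|\theta-\theta'\|\ll X/Y$. As $X^2/Y=o(1)$, the inequality $\|(\theta-\theta')u\|\le1/Y$ now gives $\|\theta-\theta'\|\ll1/N$. By Lemma \ref{lem:sieve}, the integral of $|S|^2$ over the translate is
\[
\ll Y^{2+s}X^s/N=N^{2s-1}\cdot N^{2-s}X^{-2}\le N^{2s-1-0.002}.\qedhere
\]
\end{proof}

\subsection{Major Arcs}

For powers of two $Q\le H$, let $\mathfrak A(Q,H)$ be the set of major $\theta$ whose height lies in $[H,2H)$ and for which the odd part of $q$ lies in $[Q,2Q)$.

\begin{lemma}\label{lem:major}
We have $\displaystyle\int_{\mathfrak A(Q,H)}|\widehat F_\gamma|^2\ll H^{-0.0045}\,\Omega^2/N$.
\end{lemma}

\begin{proof}
We first cut the words at a place adapted to $Q$ and $H$. Put
\[
Y=H^{1+\eps}Q^{1-\delta/2},\qquad R=\frac{N}{\sz\gamma XY},\qquad \Pi=(RX)^s,
\]
so that $Y^s\Pi=\Omega$. Since $Q\le H\ll N^{0.4721}$,
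\[
Y\big(H^{1+\eps}/Q\big)^{1/2}\le H^{(2-\delta/2)(1+\eps)}\ll N^{0.7638}.
\]
As $N/X=N^{0.764}$, we conclude that
\begin{equation}\label{eq:room}
H^{1+\eps}/Q=o(R^2).
\end{equation}

Every word contributing to $F_\gamma$ has size $\asymp RY$. It therefore factors uniquely as $\omega_1\omega_2$, where $\omega_1\in\cS(Y)$ has some state $\sigma$, and $\omega_2\in\cW_\sigma$ has size $\asymp R$. Fix $\sigma$. Let $V$ be the set of all $v(\omega_1)$ with $\omega_1\in\cS(Y)$ of state $\sigma$. Let $P$ be the family of vectors $x=M_{\omega_2}^T\gamma^Tu$, indexed by the pairs $(\omega_2,u)\in\cW_\sigma\times\cU$ with $\sz{\omega_2}\asymp R$ and $2^i\nmid x$. The last restriction is harmless, because $W(x\cdot v)=0$ when $2^i\mid x$. This expresses $F_\gamma$ as a sum over $\sigma$ of functions of the form \eqref{eq:shape}, with $|V|\ll Y^s$ and $|P|\ll\Pi$. Each $x\in P$ lies in $\cC$, has norm $\asymp N/Y$, and has content dividing $2^i$.

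We use \eqref{eq:shift} with $B=H^\eps$. Since $\meas\mathfrak A(Q,H)\ll H^2/N$, the last term is $O(H^{-2}\Omega^2/N)$. Translating by $j/2^i+\tau/N$ preserves the odd part of $q$, changes $q$ by a bounded factor, and changes $1+N|\beta|$ by a factor $O(H^\eps)$ in either direction. Each translate is therefore covered by $O(\log^22H)$ sets
\[
\Theta=\Big\{\frac a{2^kq_1}+\beta:\ q_1\in[Q,2Q)\text{ odd},\ \gcd(a,2^kq_1)=1,\ K\le1+N|\beta|<2K\Big\},
\]
where $K$ is a power of two and
\begin{equation}\label{eq:range}
2^kQ\ll X^2,\qquad H^{1-\eps}\ll2^kKQ\ll H^{1+\eps}.
\end{equation}
Fix one of these sets. By \eqref{eq:room} and \eqref{eq:range}, Proposition \ref{prop:pins} applies to $P$ with these values of $k$ and $K$.

We now estimate the supremum in Lemma \ref{lem:sieve}. Fix $\theta=a/(2^kq_1)+\beta\in\Theta$ and $x\in P$. Suppose that $\theta'=a'/(2^kq_2)+\beta'\in\Theta$ and $x'\in P$ satisfy $\|\theta x-\theta'x'\|\le1/Y$. Then there is a vector $m\in\Z^2$ with
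\begin{equation}\label{eq:collision}
m\equiv q_2ax-q_1a'x'\pmod{2^kq_1q_2},\qquad\Big|\frac m{2^kq_1q_2}+\beta x-\beta'x'\Big|\le\frac1Y.
\end{equation}
Both $\beta x$ and $\beta'x'$ are $O(K/Y)$, and $m\equiv q_2ax\pmod{q_1}$. Thus
\begin{equation}\label{eq:m}
|m|\ll2^kKQ^2/Y\ll Q^{\delta/2},\qquad q_1\mid m\times x.
\end{equation}

\textbf{Step 1:} We bound the contribution of a fixed pair $(x,m)$. The content of $x$ is prime to $q_1$, so $m$ determines $q_2$ modulo $q_1$. Hence it determines $q_2\in[Q,2Q)$. The congruence in \eqref{eq:collision} then determines $a'x'$ modulo $2^kq_2$, and the inequality determines $\beta'x'$ up to $O(1/Y)$.

Suppose there is a solution with $x'=x_0'$, and let $z$ be a primitive vector orthogonal to $x_0'$. Then every solution satisfies $2^kq_2\mid x'\cdot z$. Every solution also satisfies $|t(x')-t(x_0')|\ll1/K$. This is trivial for $K=1$, and for $K\ge2$ it follows from $|\beta'x'|\gg K/Y$. Once $x'$ is known, there are $O(1)$ choices for $a'$ modulo $2^kq_2$, and $\beta'$ lies in an interval of length $O(1/N)$. By Proposition \ref{prop:pins}, the pair $(x,m)$ contributes
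\[
\ll\frac\Pi N\,(2^kK)^{-1/2}Q^{-\delta}\log2H.
\]

\textbf{Step 2:} We count the pairs $(x,m)$ satisfying \eqref{eq:m}. There are $O(\Pi)$ with $m=0$. There are $O(Q^\delta/d^2)$ vectors $m\ne0$ of content $d$. For each of them, $x$ is orthogonal to a fixed primitive vector modulo $q_1/\gcd(q_1,d)$. Proposition \ref{prop:pins}, with an odd modulus and $I=J$, leaves $O(\Pi(d/Q)^\delta)$ choices for $x$. The number of pairs is therefore
\[
\ll\Pi+\Pi\sum_{d\ll Q}d^{\delta-2}\ll\Pi\log2H.
\]

Combining these two steps with Lemma \ref{lem:sieve}, we find
\begin{align*}
\int_\Theta|S|^2&\ll\frac{\Omega^2}N\,Y^{2-s}(2^kK)^{-1/2}Q^{-\delta}\log^22H\\
&\ll\frac{\Omega^2}N\,H^{\eps}\,(H/Q)^{3/2-s}\,Q^{\delta^2-6\delta+4}\log^22H.
\end{align*}
By \eqref{eq:delta} and $s\ge1.53$, this is $O(H^{-0.0046}\log^2(2H)\,\Omega^2/N)$. Summing over the sets $\Theta$ and the states $\sigma$ gives the lemma.
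\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meansquare}]
A major point outside $\mathfrak M(H_0)$ has height at least $H_0$. Sum Lemma \ref{lem:major} over all powers of two $Q\le H$ with $H>H_0/2$, and add Lemma \ref{lem:minor}.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Theorem \ref{thm:meansquare} shows that $F_\gamma$ is close to its averages over long arithmetic progressions. It remains to make these averages large, which we do by varying the connector.

\subsection{Choosing Connectors}

Let $\rho_1=(1+\sqrt5)/2$ and $\rho_2=1+\sqrt2$ be the leading eigenvalues of $M_1$ and $M_2$. The limits $E=\lim_j\rho_1^{-j}M_1^j$ and $E'=\lim_j\rho_2^{-j}M_2^j$ are positive matrices of rank one.

\begin{lemma}\label{lem:connectors}
Let $Q_0$ and $L$ be positive integers, and let $\mathcal L$ be a finite set of positive reals. There is a number $\Lambda>0$ with the following property. For all $\xi\in\mathrm{SL}_2(\Z/Q_0\Z)$ and $\lambda\in\mathcal L$, some connector $\gamma(\xi,\lambda)$ is congruent to $\xi$ modulo $Q_0$ and agrees entrywise with $\lambda\Lambda E$ up to a relative error of at most $1/(10L)$.
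\end{lemma}

\begin{proof}
Modulo $Q_0$, the connectors form a group. It contains
\[
M_2M_1^{-1}=\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad M_1^{-1}M_2=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\]
so it contains $\mathrm{SL}_2(\Z/Q_0\Z)$. Choose a connector $\gamma_0\equiv\xi$, and consider $\gamma=M_1^jM_2^l\gamma_0M_1^m$, where $j,l,m$ are multiples of the order of this group. Then $\gamma\equiv\xi$. As $j,l,m\to\infty$, the matrix $\rho_1^{-j-m}\rho_2^{-l}\gamma$ tends to $EE'\gamma_0E$, which is a positive multiple of $E$.

The ratio $\log\rho_1/\log\rho_2$ is irrational. Hence, for any fixed lower bound on $j,l,m$, the ratios of consecutive values of $\rho_1^{j+m}\rho_2^l$ tend to $1$. Every sufficiently large $\Lambda$ therefore has the required property.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix integers $i,H_0\ge2$, and put $Q_0=2^i\cdot H_0!$ and $L=H_0^2$. Divide $[N,2N)$ into $L$ equal intervals. A \emph{cell} is the set of integers in one of these intervals and in one residue class modulo $Q_0$.

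By \eqref{eq:size}, there are absolute constants $0<c_1<c_2$ such that
\[
c_1XY\le u\cdot Ev(\omega)\le c_2XY
\]
for all $Y\ge1$, $u\in\cU$ and $\omega\in\cS(Y)$. Let $\mathcal L$ be the set of multiples of $1/(2c_2L)$ in $[1/c_2,2/c_1]$, so that $|\mathcal L|\asymp L$. Take $\Lambda$ and the connectors $\gamma(\xi,\lambda)$ from Lemma \ref{lem:connectors}. They do not depend on $N$, and they all have size $\asymp\Lambda$. Let $F$ be the average of $F_{\gamma(\xi,\lambda)}$ over all pairs $(\xi,\lambda)$. Let $\overline F(n)$ be the average of $F$ over the cell containing $n$, and put $\Omega=(N/\Lambda)^s$.

We first show that
\begin{equation}\label{eq:lower}
\overline F(n)\ge c_3\,\frac\Omega N\cdot\frac{\varphi(n)}n\qquad\text{whenever }2^i\nmid n,
\end{equation}
where $c_3>0$ is absolute and $\varphi$ is Euler's function. Note that $W=1$ on the cell of $n$. There are $\asymp\Omega$ pairs $(u,v)$ with $u\in\cU$ and $v=v(\omega)$ for some $\omega\in\cS(N/(\Lambda X))$. For each of them, some $\lambda\in\mathcal L$ puts $\lambda\Lambda\,u\cdot Ev$ within $N/(4L)$ of the midpoint of the interval containing $n$. Then $u\cdot\gamma(\xi,\lambda)v$ lies in that interval for every $\xi$.

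Since $u$ and $v$ are primitive, as $\xi$ varies $u\cdot\xi v$ is distributed like the first coordinate of a uniformly random primitive vector modulo $Q_0$. It is congruent to $n$ with probability
\[
\frac1{Q_0}\prod_{p\mid Q_0}\big(1-p^{-2}\big)^{-1}\prod_{p\mid\gcd(n,Q_0)}\big(1-p^{-1}\big)\ \ge\ \frac{\varphi(n)}{Q_0\,n}.
\]
The sum of $F$ over the cell is therefore $\gg\Omega\,\varphi(n)/(LQ_0n)$. The cell has $\asymp N/(LQ_0)$ elements, which proves \eqref{eq:lower}.

Next, we compare $F$ with $\overline F$. Let $h$ be a multiple of $Q_0$ with $|h|\le N/L$. For $\theta\in\mathfrak M(H_0)$, we have $|e(h\theta)-1|\ll H_0/L=1/H_0$. We apply Theorem \ref{thm:meansquare} twice: with parameter $1$ to bound the integral over $\mathfrak M(H_0)$, and with parameter $H_0$ on the complement. For large $N$, this gives
\[
\sum_n|F(n+h)-F(n)|^2=\int|\widehat F(\theta)|^2\,|e(h\theta)-1|^2\,d\theta\ll C_iH_0^{-0.004}\,\frac{\Omega^2}N.
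\]
The variance of $F$ on a cell is half the mean of $|F(n)-F(n')|^2$ over pairs in that cell. There are $O(N/(LQ_0))$ possible differences $h=n'-n$, so
\begin{equation}\label{eq:variance}
\sum_{N\le n<2N}|F(n)-\overline F(n)|^2\ll C_iH_0^{-0.004}\,\frac{\Omega^2}N.
\end{equation}

The function $n/\varphi(n)$ has bounded mean. Thus only $O(N/i)$ integers $n\in[N,2N)$ satisfy $2^i\mid n$ or $\varphi(n)/n<1/i$. By \eqref{eq:lower} and \eqref{eq:variance}, we have $F(n)\ge c_3\Omega/(2iN)$ for all $n\in[N,2N)$, apart from at most
\begin{equation}\label{eq:exceptions}
O\big(i^{-1}+i^2C_iH_0^{-0.004}\big)\,N
\end{equation}
exceptions.

If $n$ is not exceptional, then $r_\gamma(n)\ge c_3\Omega/(2iN)$ for one of our connectors. The corresponding trees have $O(\log N)$ vertices. Such a tree, together with the two initial edges and the gluing edge, determines the pair $(u,\omega)$. Hence each isomorphism class occurs $O(\log^3N)$ times. Since $\Omega/N\ge\Lambda^{-s}N^{0.53}$, we obtain at least $n^{1/2}$ non-isomorphic chemical trees with $n$ matchings once $N$ is large.

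Finally, the factor multiplying $N$ in \eqref{eq:exceptions} can be made arbitrarily small by choosing first $i$ and then $H_0$. So the conclusion of the theorem fails for $o(N)$ integers in $[N,2N)$, and summing over dyadic intervals completes the proof.
\end{proof}

\end{document}
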